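\documentclass[a4paper]{article}

\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Proof of the Connectivity Conjecture for Flipping Plane Spanning Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a non-crossing spanning path of a planar point set in general position, a \emph{flip} replaces one edge by another so that the result is again such a path. Akl, Islam and Meijer conjectured in 2007 that any two non-crossing spanning paths of a point set are connected by flips. This was known for special point sets, such as those with at most two convex layers. We prove the conjecture for all point sets. It suffices to use flips in which the two edges share a vertex, and a common endpoint on the convex hull can be kept fixed. The result extends to edge-labelled paths.

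Our proof studies the paths that can be reached while an initial subpath is held fixed. Its core is a structure theorem saying that, under a local condition, such a family either allows a flip that straightens the fixed subpath or has every remaining point as an endpoint.
\end{abstract}

\section{Introduction}

The first question about a flip operation is which configurations it connects. For triangulations of a planar point set the answer is complete. Lawson~\cite{Lawson} showed that the flip graph is connected, and Lubiw, Mas\'arov\'a and Wagner~\cite{LMW} determined its components when the edges carry labels. Their Orbit Theorem relies on the fact that triangulations remain connected when any set of edges is held fixed.

For spanning paths, even the unlabelled question has been open. Let $S$ be a finite set of points in the plane, no three collinear. A \emph{plane spanning path} visits every point of $S$ once, using straight edges that do not cross. A \emph{flip} removes one edge and inserts another so that a plane spanning path results. Akl, Islam and Meijer~\cite{AIM} conjectured that these flips always connect all plane spanning paths of $S$. Our main result confirms this.

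\begin{theorem}[Path Theorem]\label{thm:main}
Any two plane spanning paths of a point set in general position are connected by a sequence of flips. Furthermore, the flips can be chosen so that each removed edge shares a vertex with the edge that replaces it.
\end{theorem}

We deduce this from a version with one endpoint fixed. A \emph{hull vertex} is a vertex of the convex hull of $S$.

\begin{theorem}\label{thm:hull}
Let $s$ be a hull vertex. Any two plane spanning paths starting at $s$ are connected by flips that keep $s$ as the first vertex. Every other point of $S$ is the last vertex of such a path.
\end{theorem}

Suppose, as in~\cite{LMW}, that the edges have distinct labels from a fixed set of size $|S|-1$, and that the inserted edge inherits the label of the removed one. For paths, unlike triangulations, the labels create no obstruction.

\begin{corollary}\label{cor:labels}
Any two edge-labelled plane spanning paths of $S$ are connected by flips.
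\end{corollary}

The main difficulty is that holding edges fixed can destroy connectivity. This happens already when the first three vertices of the path are prescribed~\cite{Aichholzer}. An induction along the path must therefore describe what can be reached when the beginning of the path acts as an obstacle.

Our method is as follows. Looking around from the last vertex, one finds a distinguished vertex, the \emph{lead}, behind which the first vertex is hidden. A flip at the lead makes the path straighter there, so such flips cannot go on forever. The process stops when the lead is the neighbour of the last vertex. To get further, we consider families of paths with a common beginning in which no lead precedes the end of that beginning. The simplest such families, which we call \emph{blossoms}, are built around a spiral and have every remaining point as an endpoint. Our key result, the Blossom Theorem, says that one flip of a suitable kind forces such a family to be a blossom.

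We state the Blossom Theorem in Section~\ref{sec:prelim}. In Section~\ref{sec:main} we derive the results above, postponing the proofs of the tools. Section~\ref{sec:blossomthm} proves the Blossom Theorem. Section~\ref{sec:properties}, which depends only on the definitions, proves the geometric properties of blossoms.

\subsection{Background}

Akl et al.~\cite{AIM} proved their conjecture for points in convex position and for at most eight points. For $N\ge5$ points in convex position, the flip graph has diameter $2N-6$~\cite{ChangWu}. Aichholzer et al.~\cite{Aichholzer} settled wheel sets and generalized double circles, and checked all sets of at most ten points by computer. They also showed that connectivity with a fixed first vertex, or a fixed first edge, would imply the conjecture.

The closest earlier work is by Kleist, Kramer and Rieck~\cite{KKR}. They proved connectivity for point sets with at most two convex layers, both with free endpoints and with a fixed hull vertex as the start. Avril, Gerard and da Fonseca~\cite{AGF} recently gave a quadratic bound on the diameter for two layers. For general point sets, it was known that the \emph{suffix-independent} paths lie in one component~\cite{KKR}, and that very small components do not exist~\cite{Antic,Boucard}. The flip graph of plane spanning \emph{trees} has long been known to be connected~\cite{AvisFukuda}. See~\cite{BH} for a survey of flips.

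The flips we use are the rotations of P\'osa~\cite{Posa}, which also underlie Thomason's lollipop argument~\cite{Thomason}. The word ``blossom'' is borrowed from Edmonds~\cite{Edmonds}, in whose blossoms every vertex can be left unmatched. In Section~\ref{sec:main}, the induction that removes a hull edge follows~\cite{KKR}, and the way of moving the gap around a spanning cycle is from~\cite{Aichholzer}. The proof does not depend on any of these results.

\subsection{Preliminaries and Definitions}\label{sec:prelim}

From now on, a \emph{path} is a directed plane spanning path $W=v_0v_1\dots v_n$. The vertex $v_i$ has \emph{position} $i$, and $v_n$ is the \emph{tip}. Every statement about left and right has a mirror image, which we use freely.

\paragraph{Chords and pockets.}
A path has a left and a right side, and each inner vertex has a left and a right \emph{corner}. The path \emph{turns left} at a vertex if the left corner has angle less than $\pi$. The \emph{bend} at a vertex is $\pi$ minus the smaller of its two angles.

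A \emph{chord} is a segment with both ends on $W$ and interior disjoint from $W$. On the sphere, the complement of $W$ is a disc. Its boundary runs from $v_0$ along the left side, around the tip, and back along the right side. Each chord cuts this disc in two. Suppose that both ends of a chord are on the same side, where the tip counts as being on both. The \emph{pocket} of the chord is the open region bounded by the chord and that side of the subpath between its ends. A pocket may be unbounded, and it contains no point of $S$. We often use that a segment entering a pocket through the chord, or from an end of the chord, cannot leave through the chord.

A chord ending at an inner vertex $y$ splits a corner of $y$ into two angles. The \emph{back angle} is next to the edge entering $y$, and the \emph{front angle} is next to the edge leaving $y$.

\paragraph{Flips.}
The tip \emph{sees} a point $p$ of $W$ if $v_np$ is a chord, and it sees an edge if it sees an interior point of that edge. If the tip sees $v_i$, the \emph{flip at $v_i$} produces
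\[
v_0\dots v_i\,v_nv_{n-1}\dots v_{i+1}.
\]
For $i\ge1$, this flip is \emph{convex} if the front angle of $v_nv_i$ at $v_i$ is less than $\pi$. The inverse flip has the same front angle and uses the opposite side of the path. The flip is \emph{straightening} if the back angle exceeds $\pi$. A straightening flip is convex, keeps the direction of the turn at $v_i$, and strictly decreases the bend there.

\paragraph{The lead.}
A path is \emph{confined} if every ray from its tip meets the path again and the tip does not see $v_0$. For a confined path, turn a ray counterclockwise around the tip, starting and ending at the last edge. Chords from the tip do not cross, so the points seen appear in their order on the boundary of the disc. Thus:
\begin{quote}
(V) The point seen first moves backwards along the right side, and then forwards along the left side. It may jump, and either phase may be empty.
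\end{quote}
If a phase is empty, the \emph{lead} of $W$ is $v_{n-1}$. Otherwise the phases change as the ray grazes a vertex $y$, and the lead is $y$. By (V), the edge of $y$ seen next to this ray is the one leaving $y$. Hence a vertex $y\ne v_{n-1}$ is the lead exactly when there is a straightening flip at $y$ and the ray, continued beyond $y$, hits the side of $W$ opposite to the one on which $y$ is seen.

\paragraph{Classes and blossoms.}
For $1\le i\le n-1$, the \emph{class} $[W]_i$ consists of all paths reachable from $W$ by flips at positions at least $i$. It has \emph{position} $i$, \emph{root} $v_i$, \emph{stem} $v_0\dots v_i$ and \emph{block} $\{v_{i+1},\dots,v_n\}$. These are the same for all its paths. A \emph{tip of the class} is the tip of one of its paths, and what it sees is judged in that path. The class \emph{has a flip at $y$} if one of its paths does. Here $y$ may precede the root.

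A class is \emph{confined} if all its paths are. It is \emph{closed} if it is confined and the lead of each of its paths has position at least $i$.

\emph{Blossoms} are defined recursively. A class at position $n-1$, which is a single path, is a blossom if it is closed. A confined class at position $i<n-1$ is a blossom if it contains a path with lead $v_i$ such that the flip at $v_i$ gives a path $W'$ for which $[W']_{i+1}$ is a blossom. By induction, \emph{every block vertex of a blossom is one of its tips}. By confinement, no such vertex is a hull vertex.

\begin{theorem}[Blossom Theorem]\label{thm:blossom}
A closed class that has a convex flip at its root is a blossom.
\end{theorem}

\section{Proof of the Path Theorem}\label{sec:main}

This section assumes the Blossom Theorem and the next two lemmas, which are proved in Section~\ref{sec:properties}. The first describes the region occupied by a blossom. The second says that its tips, taken together, see much of the boundary of that region.

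\begin{lemma}\label{lem:room}
Every blossom is a \emph{left} blossom or a \emph{right} blossom, these being mirror images. A left blossom $\cB$ with root $e$ has the following properties.
\begin{enumerate}
\item There is a segment $eo$, the \emph{window}, that is a chord of every path of $\cB$. The point $o$ is interior to a stem edge seen by a tip of $\cB$, and the window meets this edge on the left. At $e$ the window lies in the right corner, with back angle less than $\pi$ and front angle at least $\pi$. The root lies on the segment between $o$ and a block vertex.
\item The block lies in the \emph{room}, the region bounded by the window and the left side of the stem from $o$ to $e$. A segment from a block vertex that neither crosses the stem nor has $e$ in its interior does not cross the window. In particular, it can reach the stem before $e$ only on the left side and after $o$.
\item A segment from $e$ to a block vertex that does not cross the stem lies to the left of the directed line through the last stem edge. In particular, every path of $\cB$ turns left at $e$.
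\end{enumerate}
\end{lemma}

In a path of a left blossom, a block vertex is \emph{exposed} if it is the tip or the path turns right at it.

\begin{lemma}\label{lem:sight}
Let $\cB$ be a left blossom with root $e$.
\begin{enumerate}
\item Suppose that a path of $\cB$ has a chord from an exposed vertex to a stem point $p\ne e$. Then a tip of $\cB$ sees $p$, or $\cB$ has a straightening flip strictly between $p$ and $e$.
\item Suppose that a tip of $\cB$ sees the edge entering a stem vertex $y\ne e$. Then a tip of $\cB$ sees $y$, or $\cB$ has a straightening flip strictly between $y$ and $e$.
\item $\cB$ is closed.
\end{enumerate}
\end{lemma}

Let $W$ belong to a closed class $\cK$ at position $i$. Let $j\ge i$ be least such that $[W]_j$ has a convex flip at its root, with $j=n-1$ if there is none. We call $[W]_j$ \emph{the blossom of $W$ in $\cK$}, and $v_i,\dots,v_{j-1}$ its \emph{neck} vertices. The next lemma justifies the name. Its hypothesis lets us use it inside the induction of Section~\ref{sec:blossomthm}.

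\begin{lemma}\label{lem:neck}
Assume the Blossom Theorem at positions at least $i$. Then $[W]_l$ is closed for $i\le l\le j$, and $\cB=[W]_j$ is a blossom with no convex flip at a neck vertex. For a neck vertex $c$:
\begin{enumerate}
\item If a tip of $\cB$ sees the edge entering $c$, then a tip of $\cB$ sees $c$.
\item If a path of $\cB$ has a chord from an exposed vertex to $c$, then a tip of $\cB$ sees $c$, and the front angle of the chord at $c$ exceeds $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\le k<l\le j$. As $[W]_l\subseteq[W]_k$, the class $[W]_l$ has no convex flip at $v_k$, so none of its paths has lead $v_k$. Hence $[W]_l$ is closed, and $\cB$ is a blossom. Straightening flips are convex, so Lemma~\ref{lem:sight} gives (a) and the first claim of (b).

Suppose that the front angle in (b) is less than $\pi$. Then the exposed vertex has chords to all points near $c$ on the edge leaving $c$. By Lemma~\ref{lem:sight}(a), each of these is seen by a tip. As $\cB$ is finite, the tip of one path sees such points arbitrarily close to $c$. That path has a convex flip at $c$, a contradiction.
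\end{proof}

We also need the following consequence of the Blossom Theorem, proved in Section~\ref{sec:escape}.

\begin{proposition}\label{prop:escape}
Every closed class has a flip at a vertex before its root.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
We first show that, from any path starting at $s$, any other point can be made the tip. Put $s$ at the origin and the rest of $S$ in the open upper half-plane. Precede the path by four new vertices
\[
u_0=(-R,-1),\qquad u_1=(R,-1),\qquad u_2=(0,R),\qquad u_3=(-R,0),
\]
with $R$ large, perturbed slightly into general position. The new edges cross no segment between points of $S$. Every ray from a point of $S\setminus\{s\}$ hits $u_0u_1u_2u_3s$, first on its left side or at $s$, and the edge $u_3s$ hides $u_0$.

Let $\cK$ be the class of the extended path with root $s$. It is confined. The left corners of $u_1,u_2,u_3$ are convex, so $\cK$ has no straightening flip at these vertices. Thus $\cK$ is closed.

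By Proposition~\ref{prop:escape}, the tip of some $W\in\cK$ sees one of $u_1,u_2,u_3$. Let $\cB$ be the blossom of $W$ in $\cK$, and suppose that its root is not $s$. Then $s$ is a neck vertex, and $\cB$ has no straightening flip before its root. A tip that sees a convex corner also sees the edge leaving it. Applying Lemma~\ref{lem:sight}(b) repeatedly, we find that $\cB$ has a flip at $s$. Its front angle lies in the upper half-plane, so it is convex, contrary to Lemma~\ref{lem:neck}. Hence $\cK=\cB$ is a blossom, and every point of $S\setminus\{s\}$ is one of its tips.

Connectivity follows by induction on $|S|$, the case $|S|\le2$ being trivial. Fix a neighbour $s'$ of $s$ on the convex hull. Make $s'$ the tip and flip at $s$, so that the path begins with $ss'$. No segment between points of $S$ crosses this edge, and $s'$ is a hull vertex of $S\setminus\{s\}$. By induction, all paths beginning with $ss'$ are connected.
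\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $|S|\ge3$ and fix a hull vertex $s$. By Theorem~\ref{thm:hull}, it suffices to transform a given path $W$ into one with endpoint $s$. If $[W]_1$ were confined, it would be closed, and by Proposition~\ref{prop:escape} one of its tips would see $v_0$. This is a contradiction, so we may assume that $W$ itself is not confined.

If the tip sees $v_0$, then $W$ is a plane spanning cycle with one edge missing. A flip at the first vertex moves the gap one step along the cycle. By reversing the path and repeating, we move the gap next to $s$.

Otherwise some ray from the tip misses $W$, and so do all nearby rays. Choose a far point $z$ on one of them, so that $S\cup\{z\}$ is in general position and has $z$ as a hull vertex. By Theorem~\ref{thm:hull}, we can flip $zv_n\dots v_0$ to a path from $z$ to $s$. Now delete $z$ throughout. A flip at $z$ only reverses the path on $S$, and every other flip is a flip of the path on $S$.

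All the flips used exchange two edges with a common vertex.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:labels}]
Assume $|S|\ge3$. A path between two neighbouring hull vertices extends to a plane spanning cycle. Flip both labelled paths into this cycle. There, a single flip moves any chosen label into the gap, and such moves generate every arrangement of the labels and the gap.
\end{proof}

\section{Proof of the Blossom Theorem}\label{sec:blossomthm}

The proof is by downward induction on the position. We first show that a convex flip cannot join two closed classes. So a counterexample contains a path whose lead is the root, and we can start flipping at leads. The danger is that we arrive in a closed class that is not a blossom. Whenever this would happen we make a different flip, called a \emph{repair}. Finally we show that this process can neither stop nor go on forever.

\subsection{Flips Between Closed Classes}

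Let a flip at a vertex $y$ of position $k\ge1$ transform
\[
W=v_0\dots y\,t'\dots t\qquad\text{into}\qquad W'=v_0\dots y\,t\dots t',
\]
where $t$ sees $y$ on the left. Let $C$ be the cycle $y\,t'\dots t$. Its \emph{inside} is the pocket of the chord $ty$. A vertex of $C$ is \emph{reflex} if its inside angle exceeds $\pi$. In this subsection, ``before'' and ``after'' refer to $W$.

\begin{lemma}\label{lem:triangle}
Assume the Blossom Theorem at positions greater than $k$. Suppose that $[W]_{k+1}$ and $[W']_{k+1}$ are closed. Let $\cB$ and $\cB'$ be the blossoms of $W$ and $W'$ in these classes, with roots $e$ and $e'$. Then the flip is not convex, and $W$ has an edge $x'x$, with both ends strictly between $t'$ and $t$, such that:
\begin{enumerate}
\item The segments $yx'$ and $yx$ are chords inside $C$, the triangle $yx'x$ contains no other point of $S$, and the edge entering $y$, prolonged beyond $y$, hits $x'x$.
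\item The inside angle from $yt'$ to $yx'$ is less than $\pi$, and that from $yt'$ to $yx$ exceeds $\pi$.
\item Either $x=e$, or $x$ is a neck vertex seen by a tip of $\cB$ and the front angle of $yx$ at $x$ in $W$ exceeds $\pi$. The same holds for $x'$, $e'$, $\cB'$ and $W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:room}(b), $\cB$ is a left blossom and $\cB'$ is a right blossom. By Lemma~\ref{lem:room}(c), neither $e$ nor $e'$ is reflex.

\smallskip\noindent\emph{Step 1: $e'$ is strictly before $e$.}
The window of $\cB'$ leaves $e'$ outside $C$, and it crosses neither $W'$ nor $t'y$. It therefore ends on the right side of $v_0\dots y$. If $e'$ is after $e$, this contradicts Lemma~\ref{lem:room}(b) for $\cB$. If $e'=e$, measure outside angles from the edge leaving $e$ in $W$. The window of $\cB'$ is at an angle less than $\pi$, and the window of $\cB$ is at an angle of at least $\pi$. So the former starts in the room of $\cB$. It cannot leave this room, and hence ends on a left side, a contradiction.

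\smallskip
Let $X$ and $X'$ be the sets of exposed vertices of $W$ and $W'$. Thus $X$ consists of $t$ and the reflex vertices after $e$, and $X'$ consists of $t'$ and the reflex vertices strictly between $y$ and $e'$. Call two vertices \emph{joined} if they span an edge of $C$ or a chord inside $C$.

\smallskip\noindent\emph{Step 2: neither of the following occurs for $d\in X$ and $d'\in X'$.}
\begin{itemize}
\item[(A)] The vertices $d$ and $d'$ are joined.
\item[(B)] Some vertex $c$ strictly between $d'$ and $d$ is joined to both.
\end{itemize}
In case (A), $dd'$ is a chord by Step~1. Extend $W$, $ty$ and $dd'$ to a triangulation of $S$. As $d$ is not a hull vertex, there is a triangle on each side of $dd'$. The one in the pocket of $dd'$ gives (B).

Now consider (B). If $c$ is before $e$, then by Lemma~\ref{lem:neck}(b) the inside angle between $cd$ and the edge of $c$ towards $t$ exceeds $\pi$. If $c$ is after $e'$, the same holds for $cd'$ and the edge towards $t'$. These two angles are disjoint, so by Step~1 exactly one case applies. By symmetry, let it be the first. Then $c$ is reflex and not after $e'$, so $c\in X'$. Thus $d$ and $c$ satisfy (A) and are closer along $W$ than $d$ and $d'$. This descent cannot continue forever, which proves Step~2.

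\smallskip
We note one more consequence of Lemma~\ref{lem:neck}(b).
\begin{quote}
($*$) Let $c\ne y$ be joined to a later vertex $d\in X$. If the inside angle between $cd$ and the edge entering $c$ exceeds $\pi$, then $c\in X$.
\end{quote}
Indeed, $c$ is reflex, so it is not $e$. It is not a neck vertex, because there is no space for a second angle exceeding $\pi$.

\smallskip\noindent\emph{Step 3: if $c\ne t$ is joined to $y$ and the inside angle between $yt$ and $yc$ is less than $\pi$, then $c$ is joined to a later vertex of $X$.}
Take the points of $S\setminus\{y\}$ in the closed triangle $tyc$. Let $t=d_0,d_1,\dots,d_l,c$ be the chain of their convex hull facing $y$. No edge crosses $yt$ or $yc$, so the region between $y$ and the chain is inside $C$. Consecutive vertices of the chain are therefore joined, and they occur in reverse order along $W$. This region has an angle exceeding $\pi$ at each of $d_1,\dots,d_l$. By ($*$) and induction, all $d_i$ belong to $X$. This proves Step~3, whose mirror image concerns $t'$ and $X'$.

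If the flip were convex, Step~3 with $c=t'$ would give (A). So it is not convex.

\smallskip\noindent\emph{Step 4: the triangle.}
Let $\Lambda$ be the open cone of directions at $y$ whose inside angles with both $yt$ and $yt'$ are less than $\pi$. It is opposite to the outside angle at $y$, so it contains the prolongation of the edge entering $y$. No chord from $y$ in $\Lambda$ ends at a vertex, since Step~3 and its mirror image would give (B). As $W$ is confined, the prolongation of $ty$, which bounds $\Lambda$, hits the interior of an edge $x'x$ of $C$. Hence all rays in the closure of $\Lambda$ first hit this edge. In particular, $x\ne t$ and $x'\ne t'$.

Rotate a segment from $y$ to this edge out of $\Lambda$, towards $t$, until it first meets a vertex $c$. If $c\ne x$, then $c\in X$. This is clear for $c=t$. Otherwise the back angle of $yc$ at $c$ exceeds $\pi$, and we apply Step~3 and ($*$). Rotating towards $t'$ gives, in the same way, a vertex $c'$ that equals $x'$ or lies in $X'$.

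The swept triangle is inside $C$, so $c$ and $c'$ are joined. If $c\ne x$ and $c'\ne x'$, we have (A). If $c\ne x$ and $c'=x'$, the mirror image of Step~3 gives (B) with middle vertex $x'$. The case $c=x$, $c'\ne x'$ is symmetric. Thus $c=x$ and $c'=x'$, which proves (a) and (b).

By Step~3, $x$ is joined to a later $d\in X$, and $x'$ to an earlier $d'\in X'$. Suppose that $x$ is after $e$. Then $x'$ is a neck vertex of $\cB'$, so it is reflex by Lemma~\ref{lem:neck}(b). Hence $x'\in X$, and $x'd'$ gives (A). So $x$ is $e$ or a neck vertex of $\cB$. In the latter case, apply Lemma~\ref{lem:neck}(b) to $dx$, whose front angle at $x$ is smaller than that of $yx$. This and its mirror image prove (c).
\end{proof}

\subsection{Leaving a Closed Class}\label{sec:escape}

We can now derive Proposition~\ref{prop:escape} from the Blossom Theorem. The proposition is not used in the rest of this section.

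\begin{proof}[Proof of Proposition~\ref{prop:escape}]
Suppose that the closed class $\cK$ has no flip before its root. A confined tip sees some vertex, since otherwise all its rays would hit one edge. Let $k$ be the least position at which $\cK$ has a flip. The set $U=\{v_{k-1},\dots,v_n\}$ is the same for all paths of $\cK$. We show that only $v_{k-1}$ can be an extreme point of $U$, which is absurd.

Every edge seen by a tip has both ends in $U$. Otherwise Lemma~\ref{lem:sight}(b), applied to the blossom of that path, gives a flip before position $k$ or a straightening flip at a neck vertex. It follows that no tip is extreme in $U$. By Lemma~\ref{lem:room}(a), neither is the root of a blossom contained in $\cK$.

We claim that if the tip of $W\in\cK$ sees $y$, then neither $y$ nor any later vertex is extreme. We use downward induction on the position of $y$. If $y$ is the root or a block vertex of the blossom of $W$, we are done. Otherwise $y$ is a neck vertex, and by Lemma~\ref{lem:neck} the flip at $y$ satisfies the hypotheses of Lemma~\ref{lem:triangle}. The vertex $y$ lies between its predecessor and a point of $x'x$, so it is not extreme. Lemma~\ref{lem:triangle}(c) and induction deal with $x$ and the vertices after it in $W$, and with $x'$ and the vertices after it in $W'$. These are all the vertices after $y$. Taking $y=v_k$ finishes the proof.
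\end{proof}

\subsection{Repairs}

For the rest of this section, fix a closed class $\cK$ at position $i$, and assume the Blossom Theorem at positions greater than $i$. All paths considered belong to $\cK$.

Let $W$ have its lead $u$ at position $k\le n-2$, and let the flip at $u$ transform
\[
W=v_0\dots u\,t\dots t'\,w\qquad\text{into}\qquad W_0=v_0\dots u\,w\,t'\dots t.
\]
Call $W$ \emph{special} if $[W_0]_{k+1}$ is closed but is not a blossom. In that case, let $\cB$ be the blossom of $W_0$ in $[W_0]_{k+1}$, and let $e$ be its root.

\begin{lemma}\label{lem:repair}
Let $W$ be special, with $u$ seen on the right. Then $\cB$ is a left blossom, and $W$ has an edge $xx'$, with both ends strictly between $t$ and $t'$, such that:
\begin{enumerate}
\item The segments $wx$ and $wx'$ are chords on the right side, the triangle $wxx'$ contains no other point of $S$, and $uw$, prolonged beyond $w$, hits $xx'$.
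\item The flip at $x$, called the \emph{repair}, gives a path $W_1=v_0\dots x\,w\,t'\dots x'$ that turns right at $w$. Its class with root $w$ is not closed.
\item Either the repair is straightening, or $x=e$ and $W$ turns right at $x$.
\item Suppose that a vertex $z$ after $x'$ lies to the left of the directed line $xx'$, and that $x'z$ does not cross the part of $W$ before $x'$. Then the front angle of $wx'$ at $x'$ exceeds $\pi$.
\end{enumerate}
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.68,>=stealth]
\foreach \s in {0,1}{
\begin{scope}[xshift=\s*8.6cm]
\coordinate (u) at (0,0); \coordinate (w) at (0,3);
\coordinate (x) at (-2.5,3.8); \coordinate (xp) at (2,3.8);
\coordinate (t) at (-1.6,2); \coordinate (tp) at (1.2,2.1);
\coordinate (o) at (-3,4.8);
\ifnum\s=1
\fill[gray!30] (u)--(t)--(x)--(w)--cycle;
\fill[gray!12] (o)--(-4.5,4.8)--(-3.5,0.3)--(u)--(t)--(x)--cycle;
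\draw[thick] (x)--(w);
\node at (-0.75,2.2) {$\Pi_1$}; \node at (-2.9,2) {$\Pi_2$};
\else
\draw[thick] (x)--(xp); \draw[dashed] (x)--(w)--(xp);
\fi
\draw[thick,->] (-1.5,4.8)--(-4.5,4.8)--(-3.5,0.3)--(-1.75,0.15);
\draw[thick] (-1.75,0.15)--(u)--(t)--(x) (tp)--(w);
\draw[thick,dotted] (xp) .. controls (3,3) and (2.2,1.4) .. (tp);
\draw[dashed] (u)--(w) (x)--(o);
\foreach \p in {u,w,x,xp,t,tp} \fill (\p) circle (2.5pt);
\node[right] at (u) {$u$}; \node[above] at (w) {$w$};
\node[left] at (x) {$x$}; \node[above] at (xp) {$x'$};
\node[left] at (t) {$t$}; \node[below] at (tp) {$t'$};
\node[above] at (o) {$o$};
\end{scope}}
\end{tikzpicture}
\caption{A schematic repair with $x=e$: the path $W$ (left), and the path $W_1$ with the two pockets used in Lemma~\ref{lem:twice} (right). The dotted curve stands for a subpath.}
\label{fig:repair}
\end{figure}

\begin{proof}
In $W_0$ the tip $t$ sees $u$ on the left, with front angle less than $\pi$. So $\cB$ is a left blossom, and $t$ sees the edge $uw$. Since $[W_0]_{k+1}$ is not a blossom, it has no convex flip at its root $w$, and $w$ is a neck vertex of $\cB$. By Lemma~\ref{lem:neck}(a), some $V\in\cB$ has a flip at $w$, say to $V'$. By Lemma~\ref{lem:neck}, both $[V]_{k+2}$ and $[V']_{k+2}$ are closed. Apply Lemma~\ref{lem:triangle} to this flip, with $y=w$, to obtain $x$ and $x'$.

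In $V$ the vertex $x$ is not after $e$. So the pocket of $wx$ is bounded by stem edges of $\cB$, and no edge of $W_0$ or $W$ can enter it. This gives (a). If $x\ne e$, the front angle in Lemma~\ref{lem:triangle}(c) is the back angle of $wx$ in $W$, so the repair is straightening. If $x=e$, then $W_0$ turns left at $x$ and $W$ turns right. This gives (c).

By Lemma~\ref{lem:triangle}(b), $W_1$ turns right at $w$, and its tip $x'$ has a convex flip at $w$. That flip produces $v_0\dots x\,w\,x'\dots t'$, which turns left at $w$. By Lemma~\ref{lem:room}(c), the class of $W_1$ with root $w$ is not a blossom. By the Blossom Theorem it is not closed. This gives (b).

Suppose that (d) fails. By Lemma~\ref{lem:triangle}(c), $x'$ is the root of the right blossom $\cB'$ of $V'$. As $z\ne w$, the vertex $z$ is in the block of $\cB'$. We show that $x'z$ does not cross the stem of $\cB'$, which contradicts Lemma~\ref{lem:room}(c).

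By hypothesis, $x'z$ does not cross the edges of $W$ before $x'$. It does not cross $uw$ or $wx$, which lie to the right of the line $xx'$. The remaining stem edges of $\cB'$ are those between $w$ and $e$ in $V'$. They lie in the region $\Omega$ obtained from the room of $\cB$ by removing the pocket of $wx$. The boundary of $\Omega$ consists of the window of $\cB$, the segments $uw$ and $wx$, and parts of $W$ before $x'$. Both ends of $x'z$ are outside the closure of $\Omega$, and $x'z$ can cross this boundary only at the window, hence at most once. So it avoids $\Omega$.
\end{proof}

We fix one repair for each special path. A repair that is not straightening increases the bend at $x$. The next lemma shows that a second repair at the same vertex more than makes up for this.

\begin{lemma}\label{lem:twice}
In the setting of Lemma~\ref{lem:repair}, suppose that the repair is not straightening. Let $W^*$ belong to the class of $W_1$ with root $w$. Then $x$ is not the lead of $W^*$. If $W^*$ is special and its repair is at $x$, then the result of that repair has a smaller bend at $x$ than $W$ has.
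\end{lemma}

\begin{proof}
Here $x=e$, and $W$, $W_1$ and $W^*$ all turn right at $x$. The path $W_1$ has the chord $uw$ on its right side. It has the window $xo$ of $\cB$ as a chord on its left side, with $o$ before $u$, by Lemma~\ref{lem:room}(b). Let $\Pi_1$ and $\Pi_2$ be the pockets of these chords; see Figure~\ref{fig:repair}. They are bounded by the part of the path up to $w$, so no later edge of $W^*$ can enter them. Thus they are pockets of $W^*$ too. The angle of $\Pi_1$ at $w$ is less than $\pi$ by Lemma~\ref{lem:repair}(a). The angle of $\Pi_2$ at $x$ is at least $\pi$ by Lemma~\ref{lem:room}(a).

Let $w^*$ be the tip of $W^*$. Suppose that it has a straightening flip at a vertex $c$ strictly between $u$ and $w$. Unless the flip uses the left corner of $x$, the ray from $w^*$ enters $\Pi_1$ or $\Pi_2$ before reaching $c$, and stays in that pocket beyond $c$. If it uses the left corner of $x$, the ray continues into $\Pi_2$, because the rest of this corner is less than $\pi$. In neither case does the ray hit the opposite side of the path. So $c$ is not the lead. In particular, $x$ is not the lead.

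Now let $W^*$ be special with repair at $x$. Its lead $u^*$ is before $x$, so it is $u$ or before $u$. The edge given by Lemma~\ref{lem:repair} for $W^*$ is $xw$. Let $W_0^*$ be the result of flipping $W^*$ at $u^*$, and let $\cB^*$ be its blossom, as in the definition of a special path.

Suppose first that $u^*$ is seen on the right. The right corner at $x$ is convex, so by Lemma~\ref{lem:repair}(c) the root of $\cB^*$ is $x$. The chord $ww^*$ is on the right and is not in $\Pi_1$, so
\[
\angle xwu<\angle xww^*<\pi .
\]
If $u^*=u$, then Lemma~\ref{lem:repair}(a) puts $w^*$ inside the triangle $uxw$, contrary to this inequality. So $u^*$ is before $u$, and $u$ is a block vertex of $\cB^*$. Now $W^*$ turns left at $u$, because $W$ has a straightening flip on the right of $u$. Therefore $u$ is exposed in $W_0^*$, which traverses this part backwards. The chord $uw$ lies in the pocket of $u^*w^*$, so it is a chord of $W_0^*$. It ends at the neck vertex $w$ with front angle $\angle xwu<\pi$. This contradicts Lemma~\ref{lem:neck}(b).

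So $u^*$ is seen on the left, and the mirror image of Lemma~\ref{lem:repair} applies to $W^*$. By part (c), its repair is straightening, so the new edge $xw^*$ still makes a right turn at $x$. Part (d) applies with $z=t'$, since $wt'$ is an edge of $W_1$ and lies to the right of the directed line $xw$. Thus the clockwise angle at $w$ from $ww^*$ to the edge leaving $w$ in $W^*$ exceeds $\pi$. That edge avoids $\Pi_1$, so the clockwise angle from $ww^*$ to $wu$ also exceeds $\pi$.

It follows that $ww^*$ lies between $wx$ and the prolongation of $uw$. Hence it enters the empty triangle $wxx'$ and crosses $xx'$, and $w^*$ is to the left of the directed line $xx'$. Both $xx'$ and $xw^*$ make right turns at $x$, so $xw^*$ gives the smaller bend.
\end{proof}

\subsection{The Induction Step}

\begin{proof}[Proof of Theorem~\ref{thm:blossom}]
There is nothing to prove at position $n-1$. Suppose that $\cK$, at position $i<n-1$, has a convex flip at its root and is not a blossom. Call $W\in\cK$ \emph{live} if none of the classes $[W]_j$ with $i<j\le n-1$ is closed.

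Live paths exist. By Lemma~\ref{lem:triangle}, one of the two classes at position $i+1$ joined by the convex flip is not closed. It contains a path with lead $v_i$, and this path is live.

Let $W$ be live. Its lead has a position $k$ with $i\le k\le n-2$. The class $[W]_k$ is not a blossom: for $k=i$ this is our assumption, and for $k>i$ it follows from Lemma~\ref{lem:sight}(c). So if $W_0$ results from the flip at the lead, then $[W_0]_{k+1}$ is not a blossom. Either this class is not closed, or $W$ is special. Define the \emph{move} of $W$ to be the flip at the lead in the first case, and the repair in the second. Moves have the following property.
\begin{quote}
(M) If the move of a live path $W$ is at position $j$ and produces $W'$, then $[W']_{j+1}$ contains a live path.
\end{quote}
Indeed, this class is not closed, by definition or by Lemma~\ref{lem:repair}(b). So it contains a path whose lead has position at most $j$. The classes of that path at positions above $j$ are not closed, and its classes at positions up to $j$ are those of $W$.

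We claim that, for $i\le j\le n-1$, every class at position $j$ that contains a live path contains one whose move is at a position less than $j$. For $j=i$ this is a contradiction, since all moves are at positions at least $i$.

The claim is clear for $j=n-1$, and we proceed downwards. Suppose that it fails for a class $\mathcal L$ at position $j$, with root $x$. Choose a live path $W\in\mathcal L$ with the least bend at $x$. By the claim for $[W]_{j+1}$, we may assume that the move of $W$ is at a position at most $j$, and hence at $x$. By (M) and the choice of $W$, this move is not straightening. So it is a repair as in Lemma~\ref{lem:twice}, with result $W_1$.

By (M) and the claim for $[W_1]_{j+1}$, that class contains a live path $W^*$ whose move is at a position at most $j$, and hence at $x$. By Lemma~\ref{lem:twice}, this move is a repair, and it produces a smaller bend at $x$ than that of $W$. By (M), some live path of $\mathcal L$ has this smaller bend. This contradicts the choice of $W$.
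\end{proof}

\section{Proofs of Properties of Blossoms}\label{sec:properties}

It remains to prove Lemmas~\ref{lem:room} and~\ref{lem:sight}. We show that a blossom contains a path that always turns the same way from the root on, and we compare the other paths with it. We start with a property of such paths.

\begin{lemma}\label{lem:turn}
Let $W^\circ=v_0\dots b_0b_1\dots b_m$ turn left at $b_0,\dots,b_{m-1}$, and suppose that none of $b_1,\dots,b_m$ is a hull vertex. Let $\Gamma$ be $b_0\dots b_m$, possibly prolonged backwards by the interior of a chord collinear with $b_0b_1$. Suppose that a segment meets $\Gamma$ exactly in its two ends and does not cross $v_0\dots b_0$, although it may touch it. Then it is attached to the left side of $\Gamma$ at its earlier end. (If $\Gamma$ is not prolonged, its sides at $b_0$ are those of $W^\circ$.)
\end{lemma}

\begin{proof}
The segment closes up a part of $\Gamma$ to a simple polygon $Z$, which we direct like $\Gamma$. It has at most two right turns, each less than $\pi$. So its total turning is $+2\pi$, and its bounded side is on its left. Suppose that the segment is attached on the right at its earlier end. Then the part of $W^\circ$ that precedes $Z$ arrives from the left of $Z$, and it never crosses $Z$. So no vertex before $b_0$ is a hull vertex. This leaves $b_0$ as the only hull vertex, which is impossible.
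\end{proof}

Let $\cB$ be a blossom with root $e=b_0$, and let $W^\circ=v_0\dots b_0\dots b_m\in\cB$. For $1\le j<m$, the \emph{outer rays} of $b_j$ are the rays in its open right corner in $W^\circ$. The outer rays of $b_m$ are all its rays except the one along the last edge. We call $W^\circ$ a \emph{left spiral} of $\cB$ if:
\begin{itemize}
\item[(S1)] It turns left at $b_0,\dots,b_{m-1}$.
\item[(S2)] For each $j\ge1$ there is a path $T_j\in\cB$ with tip $b_j$ that agrees with $W^\circ$ up to $b_{j-1}$, such that every outer ray of $b_j$ first meets $W^\circ$ and $T_j$ at the same point. This point is on the left side of $v_0\dots b_{j-1}$.
\end{itemize}
The points in (S2) form the \emph{outer view} of $b_j$. They are seen by a tip of $\cB$. We define a \emph{left blossom} to be a blossom with a left spiral.

\begin{proof}[Proof of Lemma~\ref{lem:room}]
We first prove (a)--(c) for a left blossom. Consider outer rays of $b_1$ tending to the ray through $e$. By (S2) and general position, the limiting ray continues beyond $e$ to a point $o$ interior to a stem edge, on its left side, and this edge is seen in the outer view of $b_1$. This defines the window, and shows that $b_1\dots b_m$ lies in the room.

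Prolong $\Gamma=b_0\dots b_m$ by the window. The room is on the right of this prolongation. If a segment as in (b) crossed the window, then its part from the crossing to its nearest point on $\Gamma$ in the room would contradict Lemma~\ref{lem:turn}. This proves (b), and shows that the window is a chord of every path of $\cB$.

By Lemma~\ref{lem:turn} without prolongation, a segment as in (c) leaves $e$ along $eb_1$ or in the left corner of $W^\circ$. This proves (c) and the statements about angles in (a). It also shows that no blossom is both left and right.

We now show by induction on $m$ that every blossom has a left or right spiral. If $m=1$, the tip sees only one side of the path, say the left. It sees the edge entering $b_0$ on the side of the convex corner. So the path turns left at $b_0$ and is a left spiral.

Let $m>1$. By definition, there is $T_1\in\cB$ with lead $b_0$ whose flip at $b_0$ lies in a blossom $\cB_1$ at the next position. The root $b_1$ of $\cB_1$ is the tip of $T_1$. By induction and symmetry, $\cB_1$ has a left spiral $W^\circ$. By (b) for $\cB_1$, the inverse flip uses the left corner of $b_0$. So the straightening flip from $T_1$ uses the right corner, and $W^\circ$ turns left at $b_0$. This gives (S1). It remains to check (S2) for $j=1$.

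Let $\Gamma=b_0\dots b_m$. Follow an outer ray of $b_1$ until it meets $W^\circ$, and call the piece traversed $\rho$. By Lemma~\ref{lem:turn}, $\rho$ ends before $b_0$ or is unbounded. In the latter case, replace its part outside the convex hull by a curve outside the hull that ends at a hull vertex before $b_0$. In both cases $\rho$ cuts the complement of $W^\circ$ in two. One part, $\Phi$, meets $\Gamma$ only along the right side of $b_0b_1$, including its ends.

No edge of $T_1$ leaves $b_1$ along an outer ray, by Lemma~\ref{lem:turn}. Suppose that an edge of $T_1$ after $b_0$ crosses $\rho$. Follow it in both directions until it meets $\Gamma$. In $\Phi$ it arrives on the right side of $b_0b_1$, and in the other direction it arrives at a later point. This contradicts Lemma~\ref{lem:turn}.

So the outer rays of $b_1$ have the same first hits in $W^\circ$ and in $T_1$. They do hit, since $T_1$ is confined. In counterclockwise order they come after the direction of the lead $b_0$ and before the last edge of $T_1$. By (V), they hit the left side.
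\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sight}]
Let $W^\circ$ be a left spiral, and let $\Gamma=b_0\dots b_m$.

\smallskip\noindent(a)
Let $dp$ be the chord of $W\in\cB$, with $d$ exposed. By Lemma~\ref{lem:room}(b), it meets $p$ on the left. Let $q$ be its first point on $\Gamma$, going from $p$ to $d$. Then $pq$ is a chord of $W^\circ$. We claim that \emph{$q=b_m$, or $pq$ arrives on the right side of $\Gamma$}.

Suppose not, and let $F$ be the pocket of $pq$. Consider a segment that does not cross the stem, leaves $\Gamma$ on the right at or before $q$, and meets $\Gamma$ again. By Lemma~\ref{lem:turn}, it next meets $\Gamma$ at an earlier point and on the left, that is, from within $F$. So it must cross $pq$.

No edge of $W$ crosses $pq$, and neither does $qd$. Applied to $qd$, the observation shows that $q=d$, say $d=b_j$ with $j<m$. Applied to the edges of $W$ after $e$, it shows that those incident to $b_0,\dots,b_{j-1}$ stay in the closure of $F$, and so end among $b_0,\dots,b_j$. As $W$ must reach $b_m$, it enters $d$ from one of $b_0,\dots,b_{j-1}$ and leaves it towards one of $b_{j+1},\dots,b_m$. The entering edge lies in the closure of $F$. The leaving edge starts neither in $F$ nor on the right of $\Gamma$. So the left corner of $W$ at $d$ is contained in that of $W^\circ$. Thus $d$ is not exposed, and the claim follows.

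If $q$ is a vertex, then $p$ is in its outer view. Otherwise $q$ is interior to some $b_{j-1}b_j$. Sweep a segment counterclockwise around $b_j$, moving its other end from $q$ to $p$. If nothing obstructs it, $p$ is in the outer view of $b_j$. Otherwise it first meets a vertex $y$ in that view, and both edges of $y$ lie on the unswept side. By (S2) and (V), the edge seen next is the one leaving $y$. So $T_j$ has a straightening flip at $y$, on the left. By (S1), $y$ is before $e$. As the chords $qp$ and $b_jy$ do not cross, $y$ is after $p$.

This proves (a), and shows that in its first alternative we may take $p$ to be in an outer view.

\smallskip\noindent(b)
By (a), we may assume that an outer view contains an interior point of the edge $g$ entering $y$. Take the view of $b_j$ with $j$ largest, and turn the ray counterclockwise, so that it moves forwards along $g$. If it reaches $y$, we are done. If another vertex comes in front of $g$, then by (V) that vertex is after $y$. As in (a), it is before $e$ and has a straightening flip.

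One of these happens before the outer rays are exhausted. Otherwise, for $j<m$, the prolongation of $b_jb_{j+1}$ would be an outer ray of $b_{j+1}$ hitting $g$. For $j=m$, the last outer rays hit the edge entering $b_{m-1}$, which is not $g$.

\smallskip\noindent(c)
Suppose that $W\in\cB$, with tip $t$, has its lead $y$ before $e$. By Lemma~\ref{lem:room}(b), $y$ is seen on the left. The ray continues beyond $y$ to a point $z$ on a right side. By the same lemma, $z$ lies on an edge $h$ of $W$ after $e$.

Let $q$ be the first point of $\Gamma$ on the way from $y$ to $t$. The chord $yq$ cuts the complement of $W^\circ$ in two. Let $\Phi$ be the part containing the back angle at $y$. By the claim in (a), $\Phi$ meets $\Gamma$ only along its right side, up to $q$. The back angle exceeds $\pi$, so $yz$ starts in $\Phi$.

If $yz$ meets $\Gamma$, then the segment from the first such point to $q$ contradicts Lemma~\ref{lem:turn}. Otherwise $z\in\Phi$. The edge $h$ meets the line $ty$ only at $z$, so it does not cross $yq$. Followed from $z$ in either direction, it therefore meets $\Gamma$ on the right. This again contradicts Lemma~\ref{lem:turn}.
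\end{proof}

\section{Conclusions}

We have shown that flips connect all plane spanning paths of every point set in general position, with or without edge labels. Several questions remain.

\begin{itemize}
\item[1.] Is the diameter of the flip graph polynomial in the number of points? Our proof gives no polynomial bound. For two convex layers there is a quadratic bound~\cite{AGF}.
\item[2.] Aichholzer et al.~\cite{Aichholzer} conjectured that connectivity persists when an arbitrary first vertex, or a first edge, is fixed. Theorem~\ref{thm:hull} covers a first vertex on the convex hull. Can blossoms handle the other cases?
\item[3.] Is there a constant $k$ such that replacing at most $k$ edges at a time connects all plane spanning \emph{cycles} of every point set~\cite{HHH}?
\end{itemize}

\end{document}
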